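# Cancellation of graviton gauge dependence for general linear gauges in the effective scalar field equation in de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-graviton-loop correction to the exchange of a massless, minimally coupled scalar between two massive scalars in de Sitter, from which the effective scalar field equation is read off. Its gauge independence has so far been checked for a single gauge parameter, $\alpha$, and only for logarithms and divergences. We prove it for finite changes between general homogeneous and isotropic linear gauges, for any mass and dimension, with finite parts included. The cancellation requires one more diagram, the graviton tadpole. To determine what happens without it, we construct the graviton propagator for finite values of both parameters $\alpha$ and $\beta$ of the de Sitter-breaking gauge family. For $\beta<4/3$ in four dimensions, the leftover gauge dependence is only a constant rescaling of the mass and the coupling, which is nonzero already for the $\alpha$ variation. Just above $\beta=4/3$ it grows like a power of the scale factor.

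## 1 Introduction

Inflation amplifies the long-wavelength fluctuations of the metric [1], and loops of these gravitons can correct the propagation of other fields by terms that grow with time or distance. A well studied example is the large logarithm in the potential mediated by a massless, minimally coupled (MMC) scalar [2]. It was obtained from a self-mass computed in the simplest graviton gauge [3]. Since self-masses depend on the gauge, its physical status needs to be established.

Miao, Prokopec and Woodard proposed to embed the self-mass in an exchange between a massive source and a massive observer, and showed that this removes gauge dependence in flat space [4]. Together with Glavan they carried the construction over to de Sitter [5]. In [6] the same authors showed that logarithms and divergences proportional to one gauge parameter, $\alpha$, cancel among eight classes of diagrams and the corrections to external mode functions. They have since evaluated the additional contributions in the simplest gauge [7, 8].

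Dependence on the second parameter, $\beta$, was left open in [6], and we know of no later treatment. The propagator itself has been available to all orders in $\alpha$ [9], but only to first order in $\beta-1$ [10].

Here we settle this question, under the rules of calculation used in [6]. We find the following.

- Under any finite change between homogeneous and isotropic linear gauges, the diagrams of [6] leave exactly one term. It is the response of the tree diagram to a shift of the background metric.
- The graviton tadpole cancels this term. The complete one-loop exchange is gauge independent, with no expansion in $H/m$ and no restriction to logarithms.
- The propagator for finite $\alpha$ and $\beta\neq2$ can be written using one additional scalar Green's function.
- Without the tadpole, the leftover term is a constant rescaling of the mass and coupling for $\beta<2(D-2)/(D-1)$. This bound is sharp near $D=4$.

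The Ward identities we use are the classical ones behind the on-shell gauge independence of the effective action and the S-matrix [11–14]. That expectation values of fields must shift with the gauge is known from Nielsen's identity [15], and from the role of tadpoles in electroweak mass shifts [16]. Our contribution is to apply these ideas to the de Sitter construction, to identify the missing term, and to determine its size and time dependence.

Section 2 states the problem and Section 3 derives the identity on which the reduction rests. Sections 4 and 5 give the diagrams and propagators. The cancellation is proved in Section 6, and the effect of omitting the tadpole is evaluated in Section 7. Section 8 collects the results. Two appendices treat a late-time coefficient and the graviton exchange diagrams.

## 2 The problem and the goal

The model contains an MMC scalar $\varphi$ and a massive scalar $\Psi$,

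$$
S=\int\! d^Dx\sqrt{-g}\,\Big[\frac{R-(D-2)\Lambda}{\kappa^2}-\tfrac12 g^{\mu\nu}\big(\partial_\mu\varphi\,\partial_\nu\varphi+\partial_\mu\Psi\,\partial_\nu\Psi\big)-\tfrac12(m^2+\lambda\varphi)\Psi^2\Big]. \tag{2.1}
$$

We write $g_{\mu\nu}=a^2(\eta_{\mu\nu}+\kappa h_{\mu\nu})$, with $a=-1/(H\eta)$ and $\Lambda=(D-1)H^2$. Indices are moved with $\eta_{\mu\nu}$, whose spatial part is $\overline\eta_{\mu\nu}$. We abbreviate $\mathcal H=Ha$, $d=D-1>2$ and $\mathrm{tr}\,h=\eta^{\mu\nu}h_{\mu\nu}$. An overdot denotes $\partial/\partial\ln a$.

The two-parameter gauge of [10] is defined by

$$
\mathcal L_{\rm gf}=-\frac{a^{D-2}}{2\alpha}\eta^{\mu\nu}F^\beta_\mu F^\beta_\nu,\qquad F^\beta_\mu=\partial^\rho h_{\mu\rho}-\frac\beta2\,\partial_\mu\mathrm{tr}\,h-(D-2)\mathcal H\,h_{\mu0}. \tag{2.2}
$$

The simplest gauge is $\alpha=\beta=1$. More generally, by a *linear gauge* we mean any gauge-fixing term quadratic in a linear functional $F_\mu(h)$ that respects spatial translations and rotations, and for which the graviton and ghost propagators exist in the sense of rule 4 below.

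The effective self-mass is read off from the amputated $t$-channel four-point function of $\Psi$, with quantum-corrected mode functions attached. Our goal is to show that its order $\kappa^2\lambda^2$ part is the same in all linear gauges. We work under the following rules, of which the first three are those used in [6].

1. Diagrams are dimensionally regulated, so contact terms vanish at coincidence. Bare parameters are held fixed.
2. Derivatives are integrated by parts at vertices without surface terms. In particular, scalar propagators invert their kinetic operators from both sides.
3. Corrections to mode functions are defined by their equations of motion. The homogeneous solutions left free are a choice of external states, which is matched between gauges.
4. Graviton and ghost propagators are taken in the Bunch–Davies state. At each comoving momentum $q\neq0$ they are the inverses of their kinetic operators on the Schwinger–Keldysh contour, whose ends are tilted so that convolutions converge. Their momentum integrals have the same infrared cutoff $q_0$ in every gauge.

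The usual de Sitter-breaking propagators follow from rule 4 on discarding terms that vanish as $q_0/\mathcal H\to0$.

## 3 Reduction strategy

We obtain all the diagrams from a single covariant object. Let

$$
\mathcal D_M[h]=\partial_\mu\sqrt{-g}\,g^{\mu\nu}\partial_\nu-\sqrt{-g}\,M^2 . \tag{3.1}
$$

Let $i\Delta[h]$ be the propagator of $\mathcal D_0[h]$. Let $U_n[h]$, $n=1,\dots,4$, solve $\mathcal D_m[h]U_n=0$ and reduce at $h=0$ to the tree-level mode functions $u$ or $u^*$. All of these are power series in $h$. The integrand of the tree diagram in the perturbed metric is

$$
\mathcal K[h](x;x')=-\lambda^2\big(\sqrt{-g}\,U_1U_2\big)(x)\;i\Delta(x;x')\;\big(\sqrt{-g}\,U_3U_4\big)(x'). \tag{3.2}
$$

The diffeomorphism generated by $\kappa\xi^\mu$ acts on the graviton as

$$
\delta_\xi h_{\mu\nu}=(R\xi)_{\mu\nu}+\kappa\big[\xi^\rho\partial_\rho h_{\mu\nu}+2h_{\rho(\mu}\partial_{\nu)}\xi^\rho+2\mathcal H\xi^0h_{\mu\nu}\big],\qquad (R\xi)_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}+2\mathcal H\xi^0\eta_{\mu\nu}. \tag{3.3}
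$$

We use DeWitt's condensed notation, in which $h^r$ and $\xi^\omega$ carry both tensor and position labels. Then (3.3) reads $\delta_\xi h^r=(R^r_\omega+R^r_{\omega,s}h^s)\xi^\omega$. A comma denotes a functional derivative at $h=0$.

The operator (3.1) maps scalars to densities, so for any function $\phi$,

$$
(\delta_\xi\mathcal D_M)\phi=\kappa\,\partial_\mu\big(\xi^\mu\mathcal D_M\phi\big)-\kappa\,\mathcal D_M\big(\xi\!\cdot\!\partial\phi\big). \tag{3.4}
$$

Inserting this into the varied equations of motion and using rules 2 and 3 gives

$$
\delta_\xi U_n=\kappa\,\xi\!\cdot\!\partial U_n,\qquad \delta_\xi\, i\Delta(x;x')=\kappa\big[\xi(x)\!\cdot\!\partial+\xi(x')\!\cdot\!\partial'\big]i\Delta(x;x'). \tag{3.5}
$$

Together with $\delta_\xi\sqrt{-g}=\kappa\,\partial_\mu(\xi^\mu\sqrt{-g})$ this implies, at every order in $h$,

$$
\delta_\xi\mathcal K=\kappa\,\partial_\mu\big[\xi^\mu(x)\mathcal K\big]+\kappa\,\partial'_\mu\big[\xi^\mu(x')\mathcal K\big]. \tag{3.6}
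$$

Differentiating once with respect to $h^s$ gives the identity we need,

$$
\big(\mathcal K_{,rs}R^r_\omega+\mathcal K_{,r}R^r_{\omega,s}\big)\xi^\omega=\kappa\,\partial_\mu\big[\xi^\mu(x)\mathcal K_{,s}\big]+\kappa\,\partial'_\mu\big[\xi^\mu(x')\mathcal K_{,s}\big]. \tag{3.7}
$$

It requires only *one* of the two gravitons to be pure gauge. This matters because the $\alpha$ variation of the propagator is pure gauge at both ends, while the $\beta$ variation is not.

## 4 Feynman diagrams

**Four-point diagrams and mode function corrections.** Let $G^{rs}$ denote the graviton propagator $i[{}_{\mu\nu}\Delta_{\rho\sigma}]$, and define

$$
\mathcal K_{\rm loop}=\tfrac12\,G^{rs}\mathcal K_{,rs}. \tag{4.1}
$$

The product (3.2) has seven factors: two measures, four mode functions and one propagator. A functional derivative of a mode function or propagator inserts a graviton vertex into that line. A derivative of a measure attaches a graviton to the $\varphi\Psi^2$ vertex. The Leibniz rule therefore generates the diagrams of [6] with their symmetry factors, as listed in Table 1.

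| The two derivatives act on | Class in [6] | Diagrams |
|---|---|---|
| the propagator, twice | 0 | 2 |
| the measures only | 1 | 3 |
| a measure and a mode function at opposite ends | 2 | 4 |
| a measure and the propagator | 3 | 2 |
| mode functions at opposite ends | 4 | 4 |
| a mode function and the propagator | 5 | 4 |
| a measure and a mode function at the same end | 6 | 4 |
| the two mode functions at the same end | 7 | 2 |
| one mode function, twice | $\delta u_I,\ \delta u_{I\!I}$ | $4\times2$ |

**Table 1:** The terms of (4.1).

**Tadpole.** The graviton also has a one-loop expectation value $\overline h$ of order $\kappa$. It contributes at the same order $\kappa^2\lambda^2$ through

$$
\mathcal K_{\rm tad}=\overline h^{\,r}\mathcal K_{,r}. \tag{4.2}
$$

This term is not among those considered in [6].

The remaining $t$-channel diagrams of this order are those in which cutting the graviton line separates the source from the observer. Appendix B shows that they are gauge independent by themselves.

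## 5 Propagators

### 5.1 General linear gauges

Let $E_{rs}=S_{,rs}$ be the kinetic operator of the invariant gravitational action. The background solves the field equations, so $ER=0$. For the gauge-fixing action $-\frac12(Fh)^T\Upsilon(Fh)$, define

$$
N=(FR)^{-1}F,\qquad NR=1, \tag{5.1}
$$

where $FR$ is the ghost operator.

The propagator obeys $(E-F^T\Upsilon F)G=i$. Multiplying by $R^T$ gives $\Upsilon FG=-i[(FR)^T]^{-1}R^T$. Substituting this back and transposing yields the standard identity [11, 13]

$$
GE=i(1-RN). \tag{5.2}
$$

Now take two linear gauges, and let $\delta_\star$ denote the finite difference between them, second minus first. Evaluating $G_1EG_2$ with (5.2) from the left and from the right gives

$$
G_2-G_1=RN_1G_2-G_1N_2^TR^T .
$$

Both propagators are symmetric, so

$$
\delta_\star G^{rs}=R^r_\omega X^{\omega s}+R^s_\omega X^{\omega r}, \tag{5.3}
$$

with $X=\frac12(N_1G_2-N_2G_1)$.

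Any kernel $X$ satisfying (5.3) will serve below. Multiplying (5.3) by $E$ on the right and by $N_1$ on the left, and using (5.2), shows that every such kernel obeys

$$
XE=-i\,\delta_\star N. \tag{5.4}
$$

### 5.2 The two-parameter gauge

Define the scalar operators

$$
\Box_A=\partial^2-(D-2)\mathcal H\partial_0,\qquad \Box_B=\Box_A-(D-2)\mathcal H^2,\qquad \Box_C=\Box_A-2(D-3)\mathcal H^2. \tag{5.5}
$$

Their propagators obey $\Box_I\,i\Delta_I=ia^{2-D}\delta^D(x-x')$, and the integrated propagators are $K_{IJ}=\Box_I^{-1}i\Delta_J$. For $\beta=1$ and $\alpha=1+\Delta\alpha$ the graviton propagator is [3, 9]

$$
G^{(\alpha,1)}=G^{(1,1)}+\Delta\alpha\,R\,\Xi\,R^T,\qquad \Xi_{\mu\rho}=-\overline\eta_{\mu\rho}K_{AA}+\delta^0_\mu\delta^0_\rho K_{BB}, \tag{5.6}
$$

$$
G^{(1,1)}_{\mu\nu\rho\sigma}=2\Big[\overline\eta_{\mu(\rho}\overline\eta_{\sigma)\nu}-\frac{\overline\eta_{\mu\nu}\overline\eta_{\rho\sigma}}{D-3}\Big]i\Delta_A-4\delta^0_{(\mu}\overline\eta_{\nu)(\rho}\delta^0_{\sigma)}\,i\Delta_B+\frac{2e_{\mu\nu}e_{\rho\sigma}\,i\Delta_C}{(D-2)(D-3)}, \tag{5.7}
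$$

where $e_{\mu\nu}=\overline\eta_{\mu\nu}+(D-3)\delta^0_\mu\delta^0_\nu$.

We reach finite $\beta$ by a field-dependent gauge transformation. Substituting (3.3) into (2.2) gives the ghost operator,

$$
F^\beta_\mu(R\xi)=\overline\eta_\mu{}^\nu\,\Box_A\xi_\nu+\delta^0_\mu\,\Box_B\xi_0-(\beta-1)\,\partial_\mu\,\mathrm{div}\,\xi,\qquad \mathrm{div}\,\xi=a^{-D}\partial_\mu(a^D\xi^\mu). \tag{5.8}
$$

For a gradient, $\xi_\mu=\partial_\mu\chi$, we have $R\xi=2P\chi$ and $\mathrm{div}\,\xi=\mathrm{tr}P\,\chi$, where

$$
P_{\mu\nu}=\partial_\mu\partial_\nu-\mathcal H\eta_{\mu\nu}\partial_0,\qquad \mathrm{tr}P=\Box_A-2\mathcal H\partial_0. \tag{5.9}
$$

Because $\Box_B\partial_0=\partial_0\Box_A$, the ghost operator maps gradients to gradients,

$$
F^\beta_\mu(2P\chi)=(2-\beta)\,\partial_\mu\Box_p\chi,\qquad \Box_p=\Box_A+2p\mathcal H\partial_0,\qquad p=\frac{\beta-1}{2-\beta}. \tag{5.10}
$$

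The new operator satisfies $\Box_p\,a^p=a^p[\Box_A-p(d-p)\mathcal H^2]$. Its propagator is therefore

$$
\mathcal G(x;x')=\Big(\frac a{a'}\Big)^{p}\,i\Delta_\nu(x;x'),\qquad \nu=\frac d2-p, \tag{5.11}
$$

where $i\Delta_\nu$ is the scalar propagator for mass squared $p(d-p)H^2$. A scalar mass that depends on a gauge parameter is also familiar from covariant gauges [17].

Now define

$$
T=1+p\,P\,\Box_p^{-1}\,\mathrm{tr},\qquad T^{-1}=1-(\beta-1)\,P\,\Box_A^{-1}\,\mathrm{tr}. \tag{5.12}
$$

That these are inverses follows from $(\beta-1)\,\mathrm{tr}P=\Box_A-(2-\beta)\Box_p$. By (5.10) we have $F^\beta T=F^1$. We also have $T^TET=E$, since $T-1$ is pure gauge. Thus $T$ carries the gauge-fixed quadratic action at $(\alpha,\beta)$ into the one at $(\alpha,1)$, and $G^{(\alpha,\beta)}=TG^{(\alpha,1)}T^T$. Written out,

$$
G^{(\alpha,\beta)}_{\mu\nu\rho\sigma}(x;x')=G^{(\alpha,1)}_{\mu\nu\rho\sigma}(x;x')+2P_{\mu\nu}Y_{\rho\sigma}(x;x')+2P'_{\rho\sigma}Y_{\mu\nu}(x';x)+4P_{\mu\nu}P'_{\rho\sigma}W(x;x'), \tag{5.13}
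$$

$$
Y_{\rho\sigma}=\frac p2\,\Box_p^{-1}\,\eta^{\mu\nu}G^{(\alpha,1)}_{\mu\nu\rho\sigma},\qquad W=\frac p2\,\Box_p'^{-1}\,\eta^{\rho\sigma}Y_{\rho\sigma}. \tag{5.14}
$$

This holds for all $\alpha$ and all $\beta\neq2$. In the flat limit it reduces to the exact propagator in Eq. (8) of [10]. Relative to the simplest gauge, the kernel in (5.3) may be taken to be

$$
X_{\mu;\rho\sigma}=\tfrac12\Delta\alpha\,(\Xi R^T)_{\mu;\rho\sigma}+\partial_\mu\big[Y_{\rho\sigma}+P'_{\rho\sigma}W\big]. \tag{5.15}
$$

## 6 Reducing the gauge variation

### 6.1 Four-point diagrams and mode function corrections

The sum (4.1) is linear in the graviton propagator, so (5.3) gives $\delta_\star\mathcal K_{\rm loop}=\mathcal K_{,rs}R^r_\omega X^{\omega s}$. Applying (3.7) with $\xi^\omega\to X^{\omega s}$, we find

$$
\delta_\star\mathcal K_{\rm loop}=\kappa\,\partial_\mu\big[X^{\mu s}(x)\mathcal K_{,s}\big]+\kappa\,\partial'_\mu\big[X^{\mu s}(x')\mathcal K_{,s}\big]-v^r\mathcal K_{,r},\qquad v^r=R^r_{\omega,s}X^{\omega s}. \tag{6.1}
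$$

The first two terms are total derivatives at the vertices and drop out by rule 2. The last is the change of the tree diagram under the metric shift $h=-v$.

If we write the kernel as a correlator, $X=\langle\xi(x)h(x')\rangle$, then $v$ is the coincidence limit

$$
v_{\mu\nu}=\kappa\big\langle\xi^\rho\partial_\rho h_{\mu\nu}+2h_{\rho(\mu}\partial_{\nu)}\xi^\rho+2\mathcal H\xi^0h_{\mu\nu}\big\rangle. \tag{6.2}
$$

### 6.2 Tadpole

The functional $F_\mu$ is proportional to the BRST variation of the antighost, so its expectation value vanishes. The gauge-fixing term then drops out of the averaged field equation, which at one loop reads

$$
E_{rs}\overline h^{\,s}+\tau_r=0,\qquad \tau_r=\tfrac12S_{,rst}G^{st}-i\,N^\omega_sR^s_{\omega,r}+\tau^{\rm matter}_r. \tag{6.3}
$$

The three terms are the graviton, ghost and scalar loops. The last does not depend on the gauge. The first two were evaluated in the simplest gauge in [18], but we need only their variation.

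Differentiating the invariance of the gravitational action twice gives

$$
S_{,rst}R^s_\omega+E_{rs}R^s_{\omega,t}+E_{ts}R^s_{\omega,r}=0. \tag{6.4}
$$

Combining this with (5.3), we obtain

$$
\delta_\star\tau_r=-E_{rs}v^s-\big(XE+i\,\delta_\star N\big)^\omega_s\,R^s_{\omega,r}. \tag{6.5}
$$

The bracket vanishes by (5.4). Hence

$$
E\,\big(\delta_\star\overline h-v\big)=0. \tag{6.6}
$$

### 6.3 Final reduction

Both $\overline h$ and $v$ are homogeneous and isotropic. Any such perturbation has the form $\kappa h_{00}=\mathcal A(\eta)$, $h_{0i}=0$, $\kappa h_{ij}=\mathcal B(\eta)\delta_{ij}$. It changes the expansion rate per unit proper time by the fraction

$$
\varepsilon[h]=\frac{\delta H}H=\tfrac12\big(\mathcal A+\dot{\mathcal B}\big). \tag{6.7}
$$

With $\zeta=\mathcal H\xi^0$, the components of a pure gauge perturbation are

$$
(R\xi)_{00}=-2\dot\zeta,\qquad (R\xi)_{0i}=\partial_0\xi_i-\frac{\partial_i\zeta}{\mathcal H},\qquad (R\xi)_{ij}=2\partial_{(i}\xi_{j)}+2\zeta\delta_{ij}. \tag{6.8}
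$$

A homogeneous and isotropic perturbation with $\varepsilon=0$ is therefore the time reparametrization $\kappa\zeta=\mathcal B/2$.

The $00$ component of (6.6) is the linearized Friedmann equation, which states that $\varepsilon[\delta_\star\overline h-v]=0$. It follows that $\delta_\star\overline h-v=Rf$ for some vector $f^\mu=\delta^\mu_0f^0(\eta)$. Adding the variation of (4.2) to (6.1) and using (3.6) gives

$$
\boxed{\;\delta_\star\big(\mathcal K_{\rm loop}+\mathcal K_{\rm tad}\big)=\kappa\,\partial_\mu\big[X^{\mu s}(x)\mathcal K_{,s}+f^\mu(x)\mathcal K\big]+\kappa\,\partial'_\mu\big[X^{\mu s}(x')\mathcal K_{,s}+f^\mu(x')\mathcal K\big]\;} \tag{6.9}
$$

Only total derivatives remain. By rule 2, the complete one-loop exchange is the same in any two linear gauges.

## 7 Evaluating the remainder

If the tadpole is omitted, the gauge dependence is the last term of (6.1). Time reparametrizations drop out of it by (3.6), so it depends on $v$ only through the function $\varepsilon\equiv\varepsilon[v]$. From (6.2), the components of $v$ are

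$$
\mathcal A=\kappa^2\big\langle\zeta\dot h_{00}+2\dot\zeta h_{00}-h_{00}\,\partial_i\xi_i+2h_{0i}\,\partial_0\xi_i\big\rangle, \tag{7.1}
$$

$$
\mathcal B=\frac{\kappa^2}d\Big\langle\zeta\big(\dot h_{jj}+2h_{jj}\big)-h_{jj}\,\partial_i\xi_i+2h_{ij}\,\partial_i\xi_j+\frac2{\mathcal H}h_{0i}\,\partial_i\zeta\Big\rangle, \tag{7.2}
$$

where translation invariance was used to move spatial derivatives.

When $\varepsilon$ is constant, $-v$ is equivalent to the rescaling $g_{\mu\nu}\to(1+2\varepsilon)g_{\mu\nu}$. After the scalars in (2.1) are canonically normalized again, this amounts to

$$
m^2\to(1+2\varepsilon)\,m^2,\qquad \lambda\to\big[1+\big(3-\tfrac D2\big)\varepsilon\big]\lambda. \tag{7.3}
$$

A constant $\varepsilon$ is thus absorbed by mass and coupling renormalization.

### 7.1 The $\Delta\alpha$ variation at $\beta=1$

Here $h=\frac12R\xi$ in (7.1) and (7.2), with $\langle\xi\xi\rangle=\Delta\alpha\,\Xi$. Since $\zeta$ and $\xi_i$ are uncorrelated,

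$$
\mathcal A=\kappa^2\big\langle(\partial_0\xi_i)^2-\zeta\ddot\zeta-2\dot\zeta^2\big\rangle,\qquad \mathcal B=\kappa^2\Big\langle\frac{(\partial_i\xi_j)^2}d+2\zeta^2+\zeta\dot\zeta-\frac{(\partial_i\zeta)^2}{d\,\mathcal H^2}\Big\rangle. \tag{7.4}
$$

Let $k=H^{D-2}\,\Gamma(D-1)/[(4\pi)^{D/2}\Gamma(D/2)]$. The coincidence limits needed for $\xi_i$ are [6]

$$
\partial_0\partial_0'K_{AA}\to\frac{(D-3)k}{2(D-2)},\qquad \partial_i\partial_j'K_{AA}\to-k\,(\ln a+{\rm const})\,\delta_{ij}. \tag{7.5}
$$

For $\zeta$ we use $\mathcal H\mathcal H'K_{BB}=(i\Delta_C-i\Delta_A)/[2(D-3)]$ from [9], together with the limits [18]

$$
i\Delta_A\to2k\ln a+{\rm const},\qquad i\Delta_C\to{\rm const},
$$

$$
\partial_\mu\partial'_\nu i\Delta_A\to-\frac{D-1}Dk\mathcal H^2\eta_{\mu\nu},\qquad \partial_\mu\partial'_\nu i\Delta_C\to-\frac{2k\mathcal H^2\eta_{\mu\nu}}{D(D-2)}. \tag{7.6}
$$

These show that $\langle\zeta\dot\zeta\rangle$ and $\langle(\partial_i\zeta)^2\rangle/\mathcal H^2$ are constant, and that

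$$
\langle\zeta^2\rangle=-\frac{\Delta\alpha\,k\ln a}{D-3}+{\rm const},\qquad \langle\dot\zeta^2\rangle=-\langle\zeta\ddot\zeta\rangle=-\frac{\Delta\alpha\,k}{2(D-2)}. \tag{7.7}
$$

The non-logarithmic terms printed in [6] for $\partial_\mu\partial'_\nu K_{BB}$, which are not used there, correspond to the opposite sign of $\langle\dot\zeta^2\rangle$. The sign in (7.7) is confirmed by the equation $\Box_BK_{BB}=i\Delta_B$, whose coincidence limit is $k/2+D\langle\dot\zeta^2\rangle/\Delta\alpha=-k/(D-2)$.

Substituting into (7.4) gives

$$
\mathcal A=-\Delta\alpha\,\kappa^2k\,\frac{D^2-4D+2}{2(D-2)},\qquad \mathcal B=\Delta\alpha\,\kappa^2k\,\frac{D^2-4D+1}{D-3}\,\ln a+{\rm const}, \tag{7.8}
$$

and therefore

$$
\varepsilon=\frac{\Delta\alpha\,\kappa^2k}2\bigg[\frac{D^2-4D+1}{D-3}-\frac{D^2-4D+2}{2(D-2)}\bigg]\ \xrightarrow{\,D\to4\,}\ \frac{\Delta\alpha\,\kappa^2H^2}{32\pi^2}. \tag{7.9}
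$$

There is no logarithm and no pole, in agreement with [6]. The finite part, however, does not vanish.

**Check.** Applying the argument of Section 6.1 to a single mode function gives

$$
\delta_\star\delta u=\tfrac12\kappa^2\big\langle\xi\!\cdot\!\partial\,(\xi\!\cdot\!\partial u)\big\rangle-v^rU_{,r}.
$$

Apart from the constant rescaling (7.3), the logarithm in the last term is that of $-\mathcal B\,\partial_0u/(2\mathcal H)$. At coincidence, the logarithmic parts of $K_{AA}$ and $(D-3)K_{BB}$ both equal $-k\ln a/\mathcal H^2$. We find

$$
\delta_\star\delta u\ \to\ \frac{\Delta\alpha\,\kappa^2k\ln a}{2(D-3)\mathcal H^2}\Big[\partial^2+(D-4)\nabla^2-D(D-4)\mathcal H\partial_0\Big]u. \tag{7.10}
$$

This agrees, for all $D$, with the result obtained diagrammatically in Section 7.3 of [6], once its external derivatives are integrated by parts.

### 7.2 Finite $\beta$

We work at fixed momentum, with $z=q/\mathcal H$ and $\theta=z\partial_z$. The gauge-fixed action and the Bunch–Davies prescription are invariant under dilatations. Each logarithmic interval of momenta therefore contributes a function of $z$ alone to $\mathcal A$ and $\mathcal B$, and

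$$
\varepsilon(\eta)=\int_{q_0/\mathcal H}^\infty\frac{dz}z\,\mathcal E(z), \tag{7.11}
$$

with the upper end dimensionally regulated. The time dependence of $\varepsilon$ is decided by $\mathcal E$ at small $z$.

**Late-time exponents.** Each scalar operator has the form

$$
\eta^2\Box=-(\theta-r_1)(\theta-r_2)-z^2. \tag{7.12}
$$

The roots are $(0,d)$ for $\Box_A$, $(1,d-1)$ for $\Box_B$, $(2,d-2)$ for $\Box_C$, and $(0,d-2p)$ for $\Box_p$. The adjoint $\Box_p^\dagger$, which annihilates $\mathcal G$ in its second argument at unequal times, has roots $(2p,d)$.

By the Frobenius method, a solution of $\Box\phi=j$ is a series in powers of $z$. Up to non-negative even integers, its exponents are $r_1$, $r_2$ and those of $z^2j$. A new logarithm appears only when the source or the recursion hits a root.

At unequal times the kernels in (5.15) obey a closed chain of ordinary differential equations in each argument. They are therefore finite sums of products of solutions of this chain. By (5.6), (5.7) and (5.14), the chain consists of:

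- a scalar $w$ with $\Box_p^\dagger w=0$;
- a tensor $h^{(1)}$, whose $00$, $0i$ and $ij$ components are built from solutions of the $C$, the $B$, and the $A$ and $C$ equations respectively, the diagonal ones with sources proportional to $w$;
- a vector $\xi^{(1)}$ with $\Box_A^2\xi^{(1)}_i\propto\partial_iw$ and $\Box_B^2\xi^{(1)}_0\propto(\partial_0-2\mathcal H)w$;
- a scalar $\chi$ with $\Box_p\chi=\frac p2\,\mathrm{tr}\big(h^{(1)}+R\xi^{(1)}\big)$.

Their exponents are given in Table 2.

| Function | Exponents |
|---|---|
| $w$ | $2p,\ d$ |
| $h^{(1)}_{00}$ | $2,\ d-2,\ 2p+2$ |
| $h^{(1)}_{0i}$ | $1,\ d-1$ |
| $h^{(1)}_{ij}$ | $0,\ d-2,\ 2p+2$ |
| $\xi^{(1)}_i$ | $0,\ d,\ 2p+4$ |
| $\xi^{(1)}_0$ | $1,\ d-1,\ 2p+3$ |
| $\chi$ | $0,\ d-2p,\ d,\ 2p+4$ |

**Table 2:** Late-time exponents, up to non-negative even integers.

**Below the threshold.** Suppose that $-1<p<d/2-1$, or equivalently

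$$
\beta<\beta_c=\frac{2(D-2)}{D-1}. \tag{7.13}
$$

Then $d-2p$, $d$ and $2p+4$ all exceed $2$, so that $\chi=c_0+c_1z^2+O(z^{2+\gamma})$ for some $\gamma>0$. The terms $z^0$ in $h^{(1)}_{ij}$ and $\xi^{(1)}_i$, and $z^1$ in $\xi^{(1)}_0$, lie below all source terms and carry no logarithms.

The vectors in (5.15) are $\xi^{(1)}$ and $\partial\chi$. The tensors are $h^{(1)}$ and the images of these vectors under $R$. By Table 2 and (6.8), all of them satisfy, for sufficiently small $\gamma>0$,

$$
\xi_i={\rm const}+O(z^2),\qquad \zeta,\ h_{ij}={\rm const}+O(z^\gamma),\qquad h_{0\mu}=O(z^\gamma). \tag{7.14}
$$

These series may be differentiated term by term.

Every term of (7.1) contains $h_{0\mu}$, so the integrand of $\mathcal A$ is $O(z^\gamma)$. The integrand of $\mathcal B$ is a constant plus $O(z^\gamma)$, so that of $\dot{\mathcal B}$ is $O(z^\gamma)$. Hence $\mathcal E=O(z^\gamma)$, and

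$$
\varepsilon={\rm const}+O\big((q_0/\mathcal H)^\gamma\big). \tag{7.15}
$$

The cutoff can be removed from $\varepsilon$. For every $\alpha$ and every $\beta<\beta_c$, the entire gauge dependence of the diagrams of [6] is therefore the constant rescaling (7.3).

**Above the threshold.** Now take $D$ near $4$ and $\beta_c<\beta<2D/(D+1)$, which means $0<\nu<1$. Change $\alpha$ by $\Delta\alpha$ at fixed $\beta$. By (5.6) and (5.12), the propagator changes by $R\langle\xi\xi\rangle R^T$, where

$$
\xi=\xi^{(1)}+\partial\chi,\qquad \chi=p\,\Box_p^{-1}\,\mathrm{div}\,\xi^{(1)},\qquad \langle\xi^{(1)}\xi^{(1)}\rangle=\Delta\alpha\,\Xi. \tag{7.16}
$$

The term $z^{2\nu}$ in $\chi$ now dominates $z^2$. It makes $\zeta$ grow as $z^{-\sigma}$, with

$$
\sigma=2-2\nu=\frac2{2-\beta}-(D-1)\in(0,2). \tag{7.17}
$$

Appendix A shows that this term has a nonzero coefficient in $\langle\chi\chi\rangle$.

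The leading terms of (7.1) and (7.2), with $h=\frac12R\xi$, are those quadratic in $\zeta$. Using $\dot\zeta\to\sigma\zeta$ gives $\mathcal A\to-3\sigma^2\kappa^2\langle\zeta^2\rangle$ and $\mathcal B\to(2+\sigma)\kappa^2\langle\zeta^2\rangle$. Therefore

$$
\varepsilon\ \to\ \tfrac12\sigma(4-\sigma)\,\kappa^2\langle\zeta^2\rangle\ \propto\ \Delta\alpha\,\Big(\frac{Ha}{q_0}\Big)^{2\sigma}. \tag{7.18}
$$

For example, at $D=4$ and $\beta=3/2$,

$$
\varepsilon\ \to\ \frac{51\,\Delta\alpha\,\kappa^2H^2}{512\pi^2}\Big(\frac{Ha}{q_0}\Big)^2. \tag{7.19}
$$

The shifted metric now has a time-dependent expansion rate, which neither a coordinate change nor a constant rescaling can remove. The tadpole still cancels it, by (6.9).

## 8 Discussion and conclusions

We have examined the gauge dependence of the one-loop exchange from which the effective MMC scalar equation is extracted. The main result is Eq. (6.9): once the graviton tadpole is included, the exchange is the same in all linear gauges. Table 3 compares this with the result obtained without the tadpole.

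| Change of gauge | Classes 0–7 and $\delta u$ | With the tadpole |
|---|---|---|
| $\Delta\alpha$ at $\beta=1$ | rescaling (7.3), with $\varepsilon$ given by (7.9) | 0 |
| any $\alpha$, any $\beta<\beta_c$ | rescaling (7.3), with constant $\varepsilon$ | 0 |
| $\Delta\alpha$ at $\beta_c<\beta<2D/(D+1)$ | $\varepsilon\propto a^{2\sigma}$ | 0 |
| general linear gauges | $-v^r\mathcal K_{,r}$ | 0 |

**Table 3:** Gauge variation of the one-loop exchange. In four dimensions $\beta_c=4/3$.

The second row contains the $\beta$ variation left open in [6]. It shows that the diagrams underlying [5, 7, 8] suffice for nonlocal terms and secular logarithms over a wide range of gauges, once $m$ and $\lambda$ are renormalized. We have not evaluated the constant $\varepsilon$ for $\beta\neq1$.

The first and third rows show that these diagrams are not exactly gauge independent by themselves. The growth in the third row could not have been found by expanding around $\beta=1$. Cancelling the tadpole with a cosmological counterterm chosen separately in each gauge is equivalent to omitting it, and one then compares theories whose bare $\Lambda$ differ by the fraction $-2\varepsilon$.

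The proof used only the covariance of the integrand (3.2). It applies unchanged to one graviton loop on any connected graph of the scalars, with any number of external legs and at any order in $\lambda$.

Two questions lie outside our result. First, the cancellation takes place before any Donoghue identity is used to reduce the diagrams to self-mass form. We have therefore not tested the de Sitter versions of those identities proposed in [5]. Equation (6.9) does provide a condition that they must preserve in every gauge.

Second, we have discarded total derivatives at the vertices, as the construction of [6] prescribes. They describe displacements of the points $x$ and $x'$, and we do not claim that their surface terms vanish if the integrals end on a fixed time slice. Their explicit form in (6.9) shows what an observable defined on such a slice would have to compensate.

## A Coefficient of the growing mode

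We compute the coefficient of $(zz')^{2\nu}$ in $\langle\chi\chi\rangle$ for the field (7.16), with $\Delta\alpha=1$, $0<\nu<1$ and $D$ near $4$. Put $b=\beta-1>0$ and $c=1+bd/2$.

A dagger denotes the adjoint with respect to $\int d^Dx\,a^{D-2}$, so that $\mathrm{div}^\dagger=-(\partial_\mu-2\mathcal H\delta^0_\mu)$. Let $M$ be the self-adjoint operator (5.8) at $\beta=1$. By (5.6), the field $j=M\xi^{(1)}$ has the correlator

$$
\langle j_\mu(x)j_\nu(x')\rangle=-i\,\eta_{\mu\nu}\,a^{2-D}\delta^D(x-x'). \tag{A.1}
$$

Introduce the operators

$$
Q_i=\frac{b\,\partial_i}{2q^2}(\theta-2p),\qquad Q_0=\frac1{q^2\eta}\Big[c(\theta-2p)-\frac{bz^2}2\Big],
$$

$$
\widetilde Q_i=\frac{b\,\partial_i}{2q^2}(\theta+2),\qquad \widetilde Q_0=\frac1{q^2\eta}\Big[c\,\theta-\frac{bz^2}2\Big]. \tag{A.2}
$$

Using (7.12), $\theta z^2=z^2(\theta+2)$ and $b(1+p)=p$, one verifies

$$
MQ=-p\,\mathrm{div}^\dagger+\widetilde Q\,\Box_p^\dagger. \tag{A.3}
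$$

The adjoint of this identity splits $\chi$ into two terms,

$$
\chi=\widetilde Q^\dagger\xi^{(1)}-\Box_p^{-1}Q^\dagger j. \tag{A.4}
$$

The first term is a combination of $(\theta-d)\partial_i\xi^{(1)}_i$, $\eta^{-1}(\theta-d+1)\xi^{(1)}_0$ and $\eta\,\xi^{(1)}_0$. The exponents of $\xi^{(1)}$ are those of Table 2, also in the cross-correlator, where its source is $Qw$. The factor $\theta-d+1$ removes the power $z^{d-1}$. The first term is thus a constant plus $O(z^2)$ and contains no $z^{2\nu}$.

By (A.1), the second term has the correlator

$$
i\int d\eta''\,a''^{\,D-2}\;Q''^\mu\mathcal G(\eta;\eta'')\;Q''_\mu\mathcal G(\eta';\eta''), \tag{A.5}
$$

integrated along the contour. When $\eta$ is later than $\eta''$ on the contour, (5.11) gives

$$
\mathcal G(\eta;\eta'')\propto\psi^*(z)\,z''^{\,2p}\,\psi(z''),\qquad \psi(z)=(iz)^\nu K_\nu(iz), \tag{A.6}
$$

with a positive constant. Here $K_\nu$ is the modified Bessel function. The opposite ordering gives the complex conjugate.

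The integrand of (A.5) is $O(z''^{\,d-1})$ at small $z''$. We may therefore move the points where the ordering changes to $z''=0$. Each resulting correction contains a factor of order $z^d$ or $z'^{\,d}$, and cannot affect the coefficient of $(zz')^{2\nu}$. What remains is a positive multiple of ${\rm Re}\,[\,iI\,\psi^*(z)\psi^*(z')]$, where

$$
I=\int_0^\infty\frac{dz}z\,z^n\Big\{\frac{b^2}4(\theta\psi)^2-\frac1{z^2}\Big(c\,\theta\psi-\frac{bz^2}2\psi\Big)^2\Big\},\qquad n=4p+2-d>0. \tag{A.7}
$$

The equation of motion $\theta(\theta-2\nu)\psi=-z^2\psi$ implies

$$
\theta(\psi\,\theta\psi)=(\theta\psi)^2+2\nu\,\psi\,\theta\psi-z^2\psi^2,\qquad \theta\big[(\theta\psi)^2\big]=4\nu(\theta\psi)^2-2z^2\psi\,\theta\psi. \tag{A.8}
$$

Let $J=\int\frac{dz}z\,z^n\psi^2$. Integrating by parts, and using $n+2\nu=2p+2$ and $n-2+4\nu=d$, gives

$$
\int\!\frac{dz}z\,z^n\psi\,\theta\psi=-\frac n2J,\qquad \int\!\frac{dz}z\,z^{n-2}(\theta\psi)^2=-\frac ndJ,
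$$

$$
\int\!\frac{dz}z\,z^n\big[(\theta\psi)^2-z^2\psi^2\big]=n(1+p)J. \tag{A.9}
$$

Substituting into (A.7), and rotating to $y=iz$ in $J$, we obtain

$$
I=nJ\Big[\frac1d+\frac b2+\frac{bp}4\Big],\qquad J=e^{-i\pi n/2}\int_0^\infty\! dy\,y^{n+2\nu-1}K_\nu^2(y). \tag{A.10}
$$

The bracket and the last integral are both positive.

The function $\psi^*$ contains the term $2^{-\nu-1}\Gamma(-\nu)\,e^{-i\pi\nu}z^{2\nu}$. The coefficient of $(zz')^{2\nu}$ is consequently a positive multiple of

$$
{\rm Re}\big[i\,e^{-i\pi(n/2+2\nu)}\big]=-\sin\frac{\pi d}2, \tag{A.11}
$$

which equals $1$ at $D=4$. It is nonzero throughout the stated range of $\beta$.

For $D=4$ and $\beta=3/2$, in units $H=q=1$, we have $\mathcal G=\frac12z''^{\,2}e^{i(z-z'')}$. Normalizing $\psi=e^{-iz}$ gives $J=i/4$ and $I=17i/32$, so the coefficient of $zz'$ is $17/64$. The late-time spectrum of $\zeta$ is then $17H^2\mathcal H^2/(64q^5)$. Integrating it over $q>q_0$ in (7.18) gives (7.19).

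## B Additional diagrams

Consider the diagrams in which cutting the graviton line separates the source from the observer. They include those listed in Appendix B of [6].

Let $\Gamma[h](U_1,U_2)$ be the quadratic effective action of $\Psi$ in a fixed metric, through order $\lambda^2$ and with the $\varphi$ tadpole included. Let the $U_n$ now solve its field equation at $h=0$. The sum of these diagrams is the order $\lambda^2$ part of

$$
\Gamma_{,r}(U_1,U_2)\;G^{rs}\;\Gamma_{,s}(U_3,U_4). \tag{B.1}
$$

Covariance of $\Gamma$ and the field equation give

$$
\Gamma_{,r}(U_1,U_2)\,R^r_\omega\xi^\omega=-\kappa\,\Gamma(\xi\!\cdot\!\partial U_1,U_2)-\kappa\,\Gamma(U_1,\xi\!\cdot\!\partial U_2)=0. \tag{B.2}
$$

Each term of (5.3) has a factor of $R$ at one end. The sum (B.1) is therefore the same in all linear gauges.
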